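\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\def\A{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\bs{\backslash}
\def\As{\mathrm{As}}
\def\Hom{\operatorname{Hom}}
\def\Lie{\operatorname{Lie}}
\def\Sym{\operatorname{Sym}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\vi{\varphi}

\title{Symplectic periods and endoscopy for unitary groups: the case of $U(N)\times Sp(2a)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U(a)\times U(N-a)$ be a proper elliptic endoscopic group of a quasi-split unitary group $U(N)$ over a number field. We study the integral over $Sp(2a)$ of a Bessel or Fourier--Jacobi coefficient. We prove that this period is non-zero on a cuspidal representation exactly when the representation is generic and comes from $U(a)\times U(N-a)$. The period is then a finite sum of Rankin--Selberg values at $s=1$ times local functionals. For $N=2a+1$ we prove that a non-zero period forces endoscopy for every inner form of $Sp(2a)$, the anisotropic ones included.
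\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\textbf{Introduction}}
\subsection{General introduction}
Periods of automorphic forms are expected to carry two kinds of information. They should compute special values of $L$-functions, and they should recognize the images of functorial transfers. The conjectures of Sakellaridis--Venkatesh \cite{SV} and Ben-Zvi--Sakellaridis--Venkatesh \cite{BZSV} make both expectations precise.

For unitary groups, the main instance of the first is the Gan--Gross--Prasad conjecture \cite{GGP}. Haan \cite{Ha} used residual Eisenstein series to pass from a non-zero Fourier--Jacobi period to a non-zero central value, and the full conjecture is now known in all coranks \cite{BPCZ,BPC,BLX}. For tempered representations, however, these periods put no condition on the shape of the parameter. This paper concerns the second expectation, for endoscopic transfer. We show that the same Bessel and Fourier--Jacobi coefficients detect endoscopy, once the second cusp form is replaced by integration over a symplectic group.

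Let $E/F$ be a quadratic extension of number fields and $\A$ the adele ring of $F$, and write $[G]=G(F)\bs G(\A)$. Fix a non-trivial character $\psi$ of $F\bs\A$ and a character $\mu$ of $E^\times\bs\A_E^\times$ extending the quadratic character of $E/F$. Let $1\le a\le N/2$. A symplectic $F$-space of dimension $2a$ gives, after extending scalars and rescaling the form, a hermitian space $W$ over $E$. Let $V\supset W$ be a hermitian space of dimension $N$ such that $W^\perp$ has Witt index $\lfloor N/2\rfloor-a$. We get quasi-split groups
\[
H=Sp(2a)\subset G'=U(W)\subset G=U(V).
\]
Let $R$ be the unipotent radical of the stabilizer in $G$ of a maximal isotropic flag in $W^\perp$. As in \cite{GGP,Ha}, there is an automorphic representation $\nu$ of $R\rtimes G'$:
\begin{itemize}
\item if $N$ is odd (the \emph{Bessel case}), $\nu$ is a generic character;
\item if $N$ is even (the \emph{Fourier--Jacobi case}), $\nu$ is the generic Weil representation attached to $\psi^{-1}$ and $\mu^{-1}$, realized on theta series.
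\end{itemize}
For a cusp form $\vi$ on $G$ and $\theta\in\nu$, put
\[
\cF_{\vi,\theta}(g)=\int_{[R]}\vi(rg)\theta(rg)\,dr,\qquad
\cP(\vi,\theta)=\int_{[H]}\cF_{\vi,\theta}(h)\,dh .
\]
The function $\cF_{\vi,\theta}$ is rapidly decreasing on $[G']$. When $N=2a+1$, $\cP$ is just the integral of $\vi$ over $[H]$.

The dual group attached to $\cP$ is $GL_a\times GL_{N-a}\subset GL_N$ (cf.\ \cite{LX1,LX2}). So $\cP$ should vanish on a cuspidal representation $\pi$ unless its base change $BC(\pi)$ is an isobaric sum of two representations of degrees $a$ and $N-a$. This subgroup contains a maximal torus of $GL_N$, so the condition is invisible in any single Satake parameter.

For $U(3)$, the relation between endoscopy and periods was established by Gelbart, Rogawski and Soudry \cite{GR,GeRS}. Ginzburg \cite{Gi} related endoscopy, poles of $L$-functions and periods for symplectic and orthogonal groups. The work closest to ours is that of Lu and Xi \cite{LX1,LX2} on the split case $G=GL_N$. There the period vanishes on cusp forms, and on suitable Eisenstein series it is a sum of $L$-values. The symmetric pair $(G',H)$ was studied by Dijols--Prasad \cite{DP} and by Wang--Xin \cite{WX}, the latter following Lapid--Offen \cite{LO}. Symplectic periods are also the subject of the recent preprint \cite{RTF}, which we do not use.

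We prove the prediction for all $N$ and $a$. The choice of $\nu$ determines a generic character $\psi_G$ of a maximal unipotent subgroup of $G$ (see Section \ref{sRS}), and $\cW_\vi$ denotes the corresponding Whittaker function. Put $\Pi=BC(\pi)$ if $N$ is odd and $\Pi=BC(\pi)\otimes\mu^{-1}$ if $N$ is even.

\begin{main}
Let $\pi$ be an irreducible cuspidal automorphic representation of $G(\A)$.
\begin{enumerate}
\item The period $\cP$ is non-zero on $\pi\otimes\nu$ if and only if $\pi$ is globally $\psi_G$-generic and $\Pi=\Pi_1\boxplus\Pi_2$ with $\Pi_1$ of degree $a$.
\item Suppose this holds, and let $S$ be a large finite set of places. For $\vi$ and $\theta$ unramified outside $S$,
\[
\cP(\vi,\theta)=\sum_{\substack{\Pi=\Pi_1\boxplus\Pi_2\\ \deg\Pi_1=a}}
L^S(1,\Pi_1^\vee\times\Pi_2)\,\lambda_{\Pi_1}(\cW_{\vi,S}\otimes\theta_S).
\]
The functionals $\lambda_{\Pi_1}$ are linearly independent. Each depends on $\pi$, $\nu$ and the cuspidal summands of $\Pi_1$ only through their components at $S$.
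\item Let $N=2a+1$, and replace $H\subset G$ by any of the inner forms $H(W)\subset U(W\oplus Ew)$ defined in Section \ref{snot}. If the integral over $[H]$ is non-zero on $\pi$, then $BC(\pi)$ is the isobaric sum of two automorphic representations of degrees $a$ and $a+1$.
\end{enumerate}
\end{main}

\begin{rem}
We use weak base change for the discrete spectrum of unitary groups \cite{Mok,CZ}, and so we inherit the hypotheses of the endoscopic classification. No multiplicity formula and no temperedness assumption is used.
\end{rem}

\begin{rem}
For (1) and (2), we write $\cP$ as the pairing of $\cF_{\vi,\theta}$ with a theta series of $H\bs G'$. This series turns out to be square-integrable, so no truncation is needed. Its spectral expansion turns $\cP$ into a finite sum of Bessel or Fourier--Jacobi periods of $\pi$ against residual representations.

In (3) the group may be anisotropic, and then there is nothing to unfold. We use instead that $H\bs G$ is induced from a homogeneous space of $U(N-1)$ and is itself homogeneous under $U(N+1)$. The period therefore defines a spectral measure on each of these two groups. A local identity (Proposition \ref{loc}) shows that the two measures correspond, and this produces $\Pi_1$ and $\Pi_2$. The identity is a $p$-adic counterpart of Cayley's theorem that a first minor of an alternating matrix is a product of two Pfaffians.
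\end{rem}

Section 2 fixes notation. Section 3 proves square-integrability and Section 4 proves the local identity. Sections 5 and 6 compute the constant terms and residual components of the theta series, and Section 7 expands the period. The Main Theorem is proved in Section 8.

\subsection{Some related problems}
The following questions are not settled here.
\begin{enumerate}
\item For non-split forms of $Sp(2a)$ we prove only one implication, and only for $N=2a+1$. A converse should say which members of an endoscopic packet carry the period.
\item We do not compare the functionals $\lambda_{\Pi_1}$ with those given by the local Plancherel formula of \cite{SV}.
\item We obtain nothing new about central values. They should enter the analogous criterion for $U(n)\subset SO(2n+1)$, which for $n=1$ is Waldspurger's theorem.
\end{enumerate}

\section{\textbf{General notation}}\label{snot}
We write $x\mapsto\bar x$ for the conjugation of $E/F$, and $|\cdot|$ for the normalized absolute value of $\A_E$ or $E_v$. The finite set $S$ contains the archimedean and dyadic places and all places where the data ramify. Outside $S$, groups of integral points have volume one.

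The conjugate dual of a representation $\rho$ is $\rho^*$. A cuspidal representation $\rho$ of $GL_m(\A_E)$ is \emph{conjugate-orthogonal} if $L(s,\rho,\As^+)$ has a pole at $s=1$; then $\rho^*\simeq\rho$. An \emph{orthogonal sum} is an isobaric sum $\tau=\tau_1\boxplus\dots\boxplus\tau_t$ of distinct such representations. It satisfies
\begin{equation}\label{asai}
L^S(s,\tau^\vee\times\tau)=L^S(s,\tau,\As^+)L^S(s,\tau,\As^-).
\end{equation}
If $\pi$ is cuspidal and globally generic, then $\Pi$ is an orthogonal sum \cite{CPSS,GRS}.

A \emph{quaternionic space} is a non-degenerate hermitian space $(W,h)$, with $h$ linear in the first variable, together with an antilinear map $J$ such that $J^2=\gamma\in F^\times$ and $h(x,Jx)=0$ for all $x$. Then $h(x,Jy)$ is an alternating bilinear form, and $h(Jx,Jy)=-\gamma\overline{h(x,y)}$. The centralizer $H(W)$ of $J$ in $U(W)$ is the isometry group of a hermitian form over the quaternion algebra $E+EJ$. It is an inner form of a symplectic group, and every inner form arises in this way. We call $W$ \emph{split} if $\gamma=1$. This is the situation of the introduction, with $H(W)=Sp(W^J)$. In part (3) of the Main Theorem, $W$ is any quaternionic space of dimension $2a$, and $w$ is an anisotropic vector orthogonal to it.

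Let $\mathfrak p$ be a prime of $E$ not above $S$, of norm $q$. For an unramified representation of a unitary group, $c_{\mathfrak p}$ denotes the multiset of Satake eigenvalues of its base change, regarded in the group ring $\ZZ[\CC^\times]$. Put
\[
\rho\boxtimes S_d=\rho|\cdot|^{(d-1)/2}\boxplus\dots\boxplus\rho|\cdot|^{(1-d)/2},
\qquad c\otimes S_2=c\cdot([q^{1/2}]+[q^{-1/2}]).
\]
The map $c\mapsto c\otimes S_2$ is injective. A multiset is \emph{divisible} if it equals $b\otimes S_2$ for a multiset $b$. This is a Zariski closed condition. An isobaric sum is \emph{of Arthur type} if it is $\boxplus_i\rho_i\boxtimes S_{d_i}$ with all $\rho_i$ unitary cuspidal. We use two known facts.
\begin{itemize}
\item[(A)] An isobaric sum is determined by almost all of its $c_{\mathfrak p}$. The Satake eigenvalues of a unitary cuspidal representation of $GL_m$ have absolute value strictly between $q^{-1/2}$ and $q^{1/2}$ \cite{JS}.
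\item[(B)] Every representation in the Langlands decomposition of $L^2$ of a unitary group has a weak base change of Arthur type. If the representation is discrete and the hermitian space has even dimension, the pairs $(\rho_i,d_i)$ are distinct, and $\rho_i$ is conjugate-orthogonal when $d_i$ is even. See \cite[Theorem 2.1]{CZ} and \cite{MW1}.
\end{itemize}

\begin{lem}\label{div}
Let $\Sigma=\boxplus_i\rho_i\boxtimes S_{d_i}$ be of Arthur type, and suppose that $c_{\mathfrak p}(\Sigma)=b_{\mathfrak p}\otimes S_2$ for almost all $\mathfrak p$. Then the formal sum $A=\sum_{d_i\ \mathrm{odd}}(-1)^{(d_i-1)/2}\rho_i$ is zero. Moreover there is an isobaric representation $T$ with $b_{\mathfrak p}=c_{\mathfrak p}(T)$ for almost all $\mathfrak p$.
\end{lem}

\begin{proof}
Since $S_d\otimes S_2=S_{d+1}+S_{d-1}$, we have $\Sigma=T\otimes S_2+A$, where $T$ is an integral combination of terms $\rho_i\boxtimes S_d$. Hence $c_{\mathfrak p}(A)=(b_{\mathfrak p}-c_{\mathfrak p}(T))\otimes S_2$. A non-zero element $c\otimes S_2$ involves two numbers whose absolute values have ratio at least $q$. By (A), both sides therefore vanish, and $A=0$.

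It remains to see that $T$ is effective. For a unitary cuspidal $\rho$, let $m_j$ and $k_j$ be the multiplicities of $\rho|\cdot|^{j/2}$ in $T$ and $\Sigma$. Then $m_j=m_{-j}$ and $k_j=m_{j-1}+m_{j+1}$. For $j\ge0$ we get $m_j-m_{j+4}=k_{j+1}-k_{j+3}\ge0$. As $m_j=0$ for large $j$, all $m_j$ are non-negative.
\end{proof}

\section{\textbf{Square-integrable theta series}}
Let $W$ be any quaternionic space, $G'=U(W)$ and $H=H(W)$. For $\Phi\in C_c^\infty(H(\A)\bs G'(\A))$ put
\[
\Theta_\Phi(g)=\sum_{\delta\in H(F)\bs G'(F)}\Phi(\delta g).
\]
We call $\Phi$ \emph{basic} at $v$ if $\Phi_v$ is the characteristic function of the integral points. We write $f*u$ for the action of $f\in C_c^\infty(G'(\A))$ on a function $u$ by right translation.

\begin{lem}\label{L2}
For fixed $f$ we have $\int_{[H]}|f*u|\ll\|u\|$ for all $u\in L^2([G'])$. Consequently $\Theta_\Phi\in L^2([G'])$.
\end{lem}

\begin{proof}
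Let $A_H$ be the group of positive real points of a maximal split torus of $H$, embedded diagonally at infinity. For $y\in A_H$ put $\delta_H(y)=\prod_\alpha\max(1,|\alpha(y)|_F)$, the product being over the weights of $\Lie H$. Define $\delta_{G'}(y)$ in the same way.

For a compact set $C$, the number of points of $G'(F)$ in $yCy^{-1}$ is $O(\delta_{G'}(y))$ \cite[I.2.4]{MW2}. By the Cauchy--Schwarz inequality,
\[
|f*u(g)|\ll\delta_{G'}(y)^{1/2}\|u\|\qquad(g\in yC).
\]
Over $E$ we have $\Lie H=\Sym^2W$ and $\Lie G'=\Sym^2W\oplus\wedge^2W$. The weights of $\Sym^2W$ are those of $\wedge^2W$ together with the squares of the weights $\chi$ of $W$. Hence
\begin{equation}\label{mod}
\delta_{G'}(y)^{1/2}\delta_H(y)^{-1}=\prod_\chi\max(1,|\chi(y)|_F)^{-1},
\end{equation}
which is integrable on $A_H$. A point of a Siegel set of $H$ with torus part $y$ lies in $yC$ for a fixed $C$, and the measure there is $O(\delta_H(y)^{-1}dy)$. This proves the bound.

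Finally, choose $f$ with $\Phi(g)=\int_{H(\A)}f(hg)\,dh$. Then $\int_{[G']}u\,\Theta_\Phi=\int_{[H]}f*u$, so $\Theta_\Phi$ is square-integrable.
\end{proof}

By the Dixmier--Malliavin theorem, every smooth vector of $L^2([G'])$ is thus integrable over $[H]$. The same counting argument gives, for some $A>0$,
\begin{equation}\label{growth}
|f*u(g)|\ll\|g\|^A\|u\|\qquad(g\in G'(\A)).
\end{equation}

\section{\textbf{An identity between three Hecke algebras}}\label{sloc}
Let $W^-$ be a quaternionic space of dimension $2n$, and let $V=W^-\oplus Ew$. Adjoin a vector $Jw$ orthogonal to $V$, of length $-\gamma h(w,w)$. This gives a quaternionic space $W^+=V\oplus EJw$. Put
\[
G^\pm=U(W^\pm),\qquad G=U(V),\qquad H^+=H(W^+),\qquad H=H(W^-).
\]
The group $G$ is the stabilizer of $Jw$ in $G^+$, and $G\cap H^+=H$. By Witt's theorem over $E+EJ$, the group $H^+$ is transitive on the vectors of length $h(Jw,Jw)$. Therefore
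\begin{equation}\label{fact}
X:=H\bs G=H^+\bs G^+ .
\end{equation}
This holds for the groups of points over $F$, over $F_v$, over $\mathcal O_v$ for $v\notin S$, and over $\A$.

Fix $v\notin S$ and drop it from the notation. Thus $E$ is an unramified field extension or a split algebra. Rescaling $J$ by a unit, we may assume $\gamma=1$. Let $K=G(\mathcal O)$ and $\cS=C_c^\infty(X)$. The Bernstein centres \cite{BD} of $G$ and $G^+$ act on $\cS$. So does that of $G^-$, because $\cS$ is compactly induced from the $G^-$-module $C_c^\infty(H\bs G^-)$. All three actions commute with $G$.

For $\mathfrak p\mid v$ and $k\in\ZZ$, let $z_{\mathfrak p,k}$ be the element of the Bernstein centre of $G$ which equals $\sum_{x\in c_{\mathfrak p}}x^k$ on unramified principal series and is zero on the other components. Define $z^\pm_{\mathfrak p,k}$ for $G^\pm$ in the same way. On spherical vectors these act as Hecke operators.

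\begin{prop}\label{loc}
On $\cS^K$ we have
\[
(q^{k/2}+q^{-k/2})\,z_{\mathfrak p,k}=z^+_{\mathfrak p,k}+z^-_{\mathfrak p,k}.
\]
Moreover, a polynomial in the $z^+_{\mathfrak p,k}$ which vanishes on divisible multisets kills $\cS^K$.
\end{prop}

\begin{proof}
As in the unramified theory of spherical varieties \cite{Sa}, we test against eigenfunctions on an open orbit. Say that a distribution \emph{has parameter $c$} if the Bernstein centre acts on it as on an unramified principal series with parameter $c$. It suffices to construct a family of functions $\Psi$ on $X$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\Psi$ has polynomial growth on the affine variety $X$.
\item[(b)] The distribution $\langle\Phi,\Psi\rangle=\int_X\Phi\Psi$ has a parameter $c$ for $G$ and a parameter $c^+$ for $G^+$. The functions $\Psi(\cdot\,g)$ on $H\bs G^-$, for $g\in G$, all have the same parameter $c^-$ for $G^-$.
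\item[(c)] The parameters $c^\pm$ are divisible, and $c\otimes S_2=c^++c^-$.
\item[(d)] No non-zero element of $\cS^K$ is orthogonal to all $\Psi$.
\end{enumerate}
We argue by induction on $n$. We repeatedly use the fact that the Bernstein centre acts on a normalized Jacquet module through the Bernstein centre of the Levi subgroup.

If $n=0$, then $G=U(1)$, $G^+=U(2)$ and $H^+=SU(2)$. We let $\Psi$ run over the unramified characters of the determinant. Then $c^+=c\otimes S_2$ and $c^-$ is empty.

\smallskip\noindent\emph{Step 1: construction.}
Let $n\ge1$. Choose an integral $w_1\in W^-$ of length $-h(w,w)$. Let $V_1$ be the orthogonal complement of $w_1$ in $W^-$, and $W_1^-$ that of $Ew_1+EJw_1$. The triple $W_1^-\subset V_1\subset W^-$ is of the same kind, with $n-1$ in place of $n$. We mark its objects by a subscript $1$. Thus $G_1^+=G^-$ and $X_1=H_1\bs G_1=H\bs G^-$.

The vectors $e=w+w_1$ and $e'=w-w_1$ are isotropic. The stabilizer of $Ee$ in $G$ is $P=m(E^\times)G_1U$. Here $U$ is the unipotent radical, and $m(y)$ multiplies $e$ by $y$, multiplies $e'$ by $\bar y^{-1}$ and fixes $V_1$. We have $\delta_P(m(y))=|y|^{2n}$. Put
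\[
f(g)=h(e,g^{-1}w)/h(w,w).
\]
The group $Um(E^\times)$ acts simply transitively on the vectors $x\in V$ of length $h(w,w)$ with $h(e,x)\in E^\times$. So every $g$ with $f(g)\in E^\times$ is uniquely $g^-um(y)$ with $g^-\in G^-$ and $u\in U$, and then $y=f(g)$. In these coordinates the measure on $X$ is $dx_1\,du\,d^\times y$. For an unramified character $\xi$ of $E^\times$, define
\[
\Psi(g^-um(y))=\Psi_1(g^-)\lambda(y)^{-1},\qquad\lambda=\xi|\cdot|^n,
\]
and put $\Psi=0$ elsewhere. The projection to $X_1$ is regular where $f\bar f\neq0$. Hence (a) holds if $\lambda(y)^{-1}$ has absolute value $|y|^s$, with $s$ large in terms of $\Psi_1$. We assume this.

\smallskip\noindent\emph{Step 2: the groups $G^-$ and $G$.}
Each $\Psi(\cdot\,g)$ is a multiple of a translate of $\Psi_1$, so $c^-=c_1^+$. Next put
\[
\mathcal R_y\Phi(x)=\int_U\Phi(xum(y))\,du\qquad(x\in X_1).
\]
This is a $G_1$-map $\cS\to\cS_1$, and
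\begin{equation}\label{mellin}
\langle\Phi,\Psi\rangle=\int_{E^\times}\langle\mathcal R_y\Phi,\Psi_1\rangle\lambda(y)^{-1}d^\times y .
\end{equation}
So the distribution is $U$-invariant, transforms by $\lambda$ under $m(E^\times)$, and has parameter $c_1$ for $G_1$. Hence $c=\xi+\xi^*+c_1$.

\smallskip\noindent\emph{Step 3: the group $G^+$.}
The plane $L=Ee+EJe$ is isotropic and $J$-stable. Let $Q\subset G^+$ be its stabilizer and $U_Q$ the unipotent radical. Let $GL(L)\times G_1^-$ be the Levi subgroup stabilizing $Ee'+EJe'$. Since $Je=Jw+Jw_1$ with $Jw_1\in V_1$, the group $Um(E^\times)$ lies in $Q$. Its image in the Levi subgroup consists of the elements
\[
l(y,d):\quad e\mapsto ye,\quad Je\mapsto Je+de\qquad(y\in E^\times,\ d\in E)
\]
of $GL(L)$. The kernel $U\cap U_Q$ has dimension $4n-3$ and meets $H^+$ trivially. The groups $U_Q$ and $U_Q\cap H^+$ have dimensions $8n-4$ and $4n-1$. Orbits of unipotent groups on affine varieties are closed, so $U\cap U_Q$ maps isomorphically onto $(U_Q\cap H^+)\bs U_Q$.

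Put $\Phi^Q(g)=\int_{(U_Q\cap H^+)\bs U_Q}\Phi(ug)\,du$. Fibering $X_1$ over $G_1^-\bs G_1$, we obtain
\[
\langle\Phi,\Psi\rangle=\int_{G_1^-\bs G_1}D_g(g\Phi)\,dg,
\]
where
\[
D_g(\Phi)=\int_{E^\times}\int_E\int_{H_1\bs G_1^-}\Phi^Q(x\,l(y,d))\,\Psi_1(xg)\,\lambda(y)^{-1}\,dx\,dd\,d^\times y .
\]
The space $\cS$ has countable dimension. So by Fubini's theorem, for almost every $g$ the integral $D_g$ converges absolutely on all of $\cS$.

The distribution $D_g$ is invariant under $U_Q$ and the $l(1,d)$. It transforms by $\lambda(y)$ under $l(y,0)$, and it has parameter $c_1^-$ for $G_1^-$. The element $t(y)=\mathrm{diag}(y,\bar y)$ of $GL(L)$ lies in $H^+$, and conjugation by it preserves the measure $dd$. Hence $D_g$ transforms under $t(y)$ by
\[
\delta_Q\delta_{Q\cap H^+}^{-1}(t(y))=|y|^{4n-(2n+1)}=|y|^{2n-1}.
\]
Thus $D_g$ is an eigendistribution of the Borel subgroup $B$ of $GL(L)$. The character $(\delta_Q\delta_B)^{1/2}$ equals $|y|^{n+1/2}$ on $l(y,0)$ and $|y|^{2n}$ on $t(y)$. So the normalized character of the torus of $B$ is $(\xi|\cdot|^{-1/2},\xi^*|\cdot|^{-1/2})$. It does not depend on $g$, and we conclude that
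\[
c^+=(\xi+\xi^*)\otimes S_2+c_1^- .
\]
Together with Step 2 and the induction hypothesis, this proves (b) and (c).

\smallskip\noindent\emph{Step 4: separation.}
Let $0\ne\Phi\in\cS^K$. For $g\in G$ write $g^{-1}w=\bar yx_0$ with $y\in E^\times$ and $x_0$ primitive (in both components if $E$ is split). Call $|y|$ the size of $g$, and choose $g$ of largest size in the support of $\Phi$.

Since $\dim V\ge3$, there is a primitive isotropic vector whose product with $x_0$ is a unit, as one checks over the residue field. The group $K$ is transitive on primitive isotropic vectors. After translating $g$ by $K$, we may thus assume that $h(e,x_0)$ is a unit. For $u\in U$, the size of $gu$ is then at least that of $g$. Equality holds only if $u^{-1}x_0$ is integral, that is, only if $u\in K$. Hence $\int_U\Phi(gu)\,du=\Phi(g)\ne0$, and $\mathcal R_y\Phi\neq0$.

The function $\mathcal R_y\Phi$ is $K_1$-invariant and depends only on $y$ modulo units. By induction $\langle\mathcal R_y\Phi,\Psi_1\rangle\ne0$ for some $\Psi_1$. By Fourier inversion, \eqref{mellin} is non-zero for some unitary unramified twist of $\lambda$. This proves (d).
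\end{proof}

Every non-zero quaternionic space is of the form $W^+$, and $\Phi\mapsto\Theta_\Phi$ commutes with Hecke operators. The second assertion of the proposition therefore gives the following.

\begin{cor}\label{shape}
If $\Phi$ is basic outside $S$, the spectral measure of $\Theta_\Phi$ is carried by representations for which $c_{\mathfrak p}$ is divisible at every $\mathfrak p$ not above $S$.
\end{cor}

\section{\textbf{Constant terms of the theta series}}
In Sections 5, 6 and 7, the space $(W,h,J_0)$ is split of dimension $2a$. The map $g\mapsto g^{-1}J_0g$ identifies $X=H\bs G'$ with the closed subvariety of $\operatorname{End}_F(W)$ consisting of all $J$ for which $(W,h,J)$ is a split quaternionic space.

Let $L^2([G'])=\bigoplus_{\mathfrak c}L^2_{\mathfrak c}$ be the decomposition by cuspidal data \cite[II.2.4]{MW2}. We say that $\mathfrak c$ is \emph{of Siegel type} if its Levi subgroup has no unitary factor. The next lemma extends the theorem of Dijols and Prasad \cite{DP} that cusp forms on $U(m,m)$, $m\ge1$, have zero period over $Sp(2m)$. For related computations see \cite{LO,WX}.

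\begin{lem}\label{siegel}
The component $\Theta_{\Phi,\mathfrak c}$ is zero unless $\mathfrak c$ is of Siegel type.
\end{lem}

\begin{proof}
Let $L\subset W$ be isotropic with $W^0=L^\perp/L\ne0$, and let $P^1$ be the pointwise stabilizer of $L$. Let $\phi$ be a cusp form on $U(W^0)$, pulled back to $P^1$. It suffices to show that $\int_{[P^1]}\Theta_\Phi\,\phi=0$ for all $\Phi$. After unfolding, it is enough to show that $\phi$ has integral zero over $[P^1_J]$ for each $J\in X(F)$, where $P^1_J$ is the stabilizer of $J$.

Write $L+JL=A\otimes E$ with $A\subset W^J$, and let $A_0=A\cap A^\perp$. Then $P^1_J$ is the pointwise stabilizer of $A$ in $Sp(W^J)$. It has the form $Sp(A^\perp/A_0)\ltimes U_0$, where $\Lie U_0=A_0\cdot A^\perp\subset\Sym^2W^J$. We have
\[
A_0\otimes E=(L\cap JL^\perp)+(JL\cap L^\perp).
\]
Let $Y$ be the image of this space in $W^0$. It is isotropic, and $Y^\perp$ is the image of $A^\perp\otimes E$. The map $A_0\to Y$ is already onto, because $x+Jx\in A_0$ and $Jx\in L$ for $x\in JL\cap L^\perp$.

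The Lie algebra of the unipotent radical of the stabilizer of $Y$ is spanned by the sesquilinear products of $Y$ with $Y^\perp$. Scalars can be moved from the second factor to the first, so $U_0$ maps onto this radical. If $Y\ne0$, the integral vanishes by cuspidality. If $Y=0$, then $W^0=(A^\perp/A_0)\otimes E$, and it vanishes by \cite{DP}.
\end{proof}

Let $P=MU$ be the stabilizer of a $J_0$-stable flag ending in a Lagrangian, with $M=\prod_iGL_{a_i}$ also $J_0$-stable. Put $M_H=M\cap H$, which is $\prod_iGL_{a_i}$ over $F$, and put $\eta=\delta_P^{1/2}|\det|^{-1/2}$. Define
\[
\Phi^M(m)=\eta(m)^{-1}\int_{(U\cap H)(\A)\bs U(\A)}\Phi(um)\,du,\qquad
\Theta^M_\Phi(m)=\sum_{\delta\in M_H(F)\bs M(F)}\Phi^M(\delta m).
\]
By \eqref{mod}, $\eta=\delta_P\delta_{P\cap H}^{-1}$ on $M_H(\A)$, so $\Phi^M$ is left $M_H(\A)$-invariant. By Witt's theorem, the $J$ which preserve the flag form a single closed $P$-orbit, also on rational points. Hence $\Phi\mapsto\Phi^M$ maps onto $C_c^\infty(M_H(\A)\bs M(\A))$. Outside $S$ it takes basic functions to basic functions.

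\begin{lem}\label{deep}
Let $\phi$ be a cusp form on $[M]^1=M(F)\bs M(\A)^1$, and let $\Theta_{\Phi,P}$ be the constant term along $P$. As $T\to\infty$ on a ray in the open positive chamber of $\mathfrak a_P$,
\[
\int_{[M]^1}\Theta_{\Phi,P}(me^T)\overline{\phi(m)}\,dm
=\eta(e^T)\int_{[M]^1}\Theta^M_\Phi\,\overline\phi+O(e^{-A|T|})\qquad\text{for every }A>0.
\]
\end{lem}

\begin{proof}
The $J\in X(F)$ which preserve the flag contribute exactly the main term. Complete the flag by orthogonal complements to a flag $(L_i)$ of $W$. For any other $J$, let $d>0$ be minimal with $JL_i\subset L_{i+d}$ for all $i$. Then $J$ induces a non-zero rational map $L_i/L_{i-1}\to L_{i+d}/L_{i+d-1}$ for some $i$.

This map does not change when $J$ is conjugated by $U(\A)$. Passing from $J$ to $e^{-T}Je^T$ multiplies it by an exponentially large scalar. If $\Phi(g^{-1}Jg)\ne0$ for $g=ume^T$, the product formula therefore gives $\|m\|\gg e^{\varepsilon|T|}$, uniformly in $J$, for some $\varepsilon>0$. The function $\Theta_{|\Phi|}$ has moderate growth and $\phi$ decreases rapidly on a Siegel set. So these $m$ contribute $O(e^{-A|T|})$.
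\end{proof}

\section{\textbf{Eisenstein series and residual components}}
Let $\tau=\tau_1\boxplus\dots\boxplus\tau_t$ be a sum of distinct unitary cuspidal representations, of total degree $a$, realized by Eisenstein series on $GL_a(\A_E)$. Let $I(\tau,s)$ be the representation of $G'(\A)$ induced from $\tau|\det|^s$ on the Siegel parabolic. Let $E(f_s)$ be the Eisenstein series of a flat section $f_s$.

Applying the Whittaker coefficient of $GL_a$ to a section $f$ gives a function $\cW_f$. If $f$ is unramified outside $S$, this is the product of a function $\cW_{f,S}$ and the normalized spherical function outside $S$. The intertwining operator satisfies
\begin{equation}\label{GK}
\cW_{M(s)f,S}=\frac{L^S(2s,\tau,\As^+)}{L^S(2s+1,\tau,\As^+)}\,M_S(s)\cW_{f,S}.
\end{equation}
Each $I(\tau_v,\frac12)$ is a standard module. So $M_v(\frac12)$ converges, and its image is the unique irreducible subrepresentation of $I(\tau_v^*,-\frac12)$. The constant term formula gives the following facts (cf.\ \cite[Chapter 2]{GRS}).
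\begin{itemize}
\item If $\tau_i^*\not\simeq\tau_j$ for all $i,j$, then $E(f_s)$ is holomorphic at $s=\frac12$.
\item If $\tau$ is an orthogonal sum, the forms $\cE(f)=\lim_{s\to1/2}(s-\frac12)^tE(f_s)$ span an irreducible square-integrable representation $\cE(\tau)$. The Siegel constant term of $\cE(f)$ is $\lim(s-\frac12)^tM(s)f$. These constant terms fill the unique irreducible subrepresentation of $I(\tau,-\frac12)$.
\end{itemize}
Call an object \emph{$S$-local} if it depends on the automorphic representations involved only through their components at $S$.

\begin{prop}\label{res}
Let $\tau$ be an orthogonal sum of degree $a$. Let $u_\tau(\Phi)$ be the projection of $\Theta_\Phi$ to the part of the discrete spectrum with base change $\tau\boxtimes S_2$.
\begin{enumerate}
\item $u_\tau(\Phi)$ lies in the closure of $\cE(\tau)$, and it is non-zero for some $\Phi$.
\item Let $\Phi$ be $K$-finite and basic outside $S$, and let $u^0$ be the Siegel constant term of $u_\tau(\Phi)$. Then
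\[
\cW_{u^0,S}=L^S(1,\tau,\As^-)^{-1}A_S(\Phi_S)
\]
for an $S$-local linear map $A_S$.
\end{enumerate}
\end{prop}

\begin{proof}
By density we may take $\Phi$ to be $K$-finite. Put $u=u_\tau(\Phi)$. By Lemma \ref{siegel} and (A), $u$ lies in $L^2_{\mathfrak c}$, where $\mathfrak c$ is the cuspidal datum of $\tau_1\otimes\dots\otimes\tau_t$.

We claim that $u=\Theta_{\Phi,\mathfrak c}$. A representation in the spectral decomposition of $L^2_{\mathfrak c}$ has base change $\boxplus_i(\tau_i|\cdot|^{s_i}\boxplus\tau_i|\cdot|^{-s_i})$, and this is of Arthur type. The $\tau_i$ are distinct and conjugate self-dual, so none is a twist of another by a power of $|\cdot|$. Hence each $s_i$ is imaginary or equal to $\pm\frac12$. For $\Theta_{\Phi,\mathfrak c}$, Corollary \ref{shape} and Lemma \ref{div} exclude imaginary $s_i$. So $\Theta_{\Phi,\mathfrak c}$ is carried by the single parameter $\tau\boxtimes S_2$. That parameter has measure zero in the continuous spectrum, which proves the claim.

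Thus $u$ is an automorphic form, and its constant terms have the same cuspidal components in $\mathfrak c$ as those of $\Theta_\Phi$. They are exponential polynomials in $T$, so for them the error term in Lemma \ref{deep} vanishes. In other words, for each ordering of the $\tau_i$,
\begin{equation}\label{ct}
\text{the cuspidal component of }u_P\text{ is }\eta\text{ times the projection of }\Theta^M_\Phi\text{ to }\textstyle\bigotimes_i\tau_i .
\end{equation}
Each $\tau_i$ has a non-zero period over $GL_{a_i}(F)\bs GL_{a_i}(\A)^1$ \cite{Fl}, and $\Phi^M$ is arbitrary. So $u\ne0$ for some $\Phi$.

Restrict a translate of $u^0$ to $GL_a(\A_E)$, and divide by the character $\eta$ of the Siegel parabolic. By \eqref{ct}, the cuspidal components of the resulting form have exponent zero and no polynomial factor. By Franke's theorem \cite[Theorem 1.4]{FS}, the form is a sum of derivatives at $0$ of Eisenstein series induced from $\bigotimes_i\tau_i$. The $\tau_i$ are distinct, so the $\bigotimes_i\tau_i$-component of the constant term recovers the inducing data. Hence no derivative occurs, and $u^0\in I(\tau,-\frac12)$.

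The Siegel constant term is injective on automorphic forms with cuspidal datum $\mathfrak c$. The module generated by $u$ is unitary, hence semisimple. So $u^0$ lies in the unique irreducible subrepresentation of $I(\tau,-\frac12)$, and $u\in\cE(\tau)$. This proves (1).

For (2), expand the projection in \eqref{ct} in an orthogonal basis. In terms of Whittaker functions, the $GL_{a_i}(F)$-period on $\tau_i$ is $\operatorname{Res}_{s=1}L^S(s,\tau_i,\As^+)$ times an $S$-local functional. The Petersson product is $\operatorname{Res}_{s=1}L^S(s,\tau_i^\vee\times\tau_i)$ times an $S$-local form. For both formulas see \cite[\S3]{Zh}. By \eqref{asai}, the Whittaker function of the projection is $\prod_iL^S(1,\tau_i,\As^-)^{-1}$ times an $S$-local expression in $\Phi_S$.

Passing to the Eisenstein series on $GL_a$ applies the Jacquet integral at $S$ and divides by $\prod_{i<j}L^S(1,\tau_i\times\tau_j^\vee)$ \cite{Sh}. The product of all these denominators is $L^S(1,\tau,\As^-)$.
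\end{proof}

\section{\textbf{Spectral expansion of the period}}\label{sRS}
Let $\pi$ be cuspidal on $G$. We recall the Rankin--Selberg theory of Ben-Artzi and Soudry \cite{BAS} (see also \cite{So}).
\begin{itemize}
\item[(R1)] There is a generic character $\psi_G$, determined by $\nu$, such that the Siegel constant term of $\cF_{\vi,\theta}$ is a sum of integrals of $\cW_\vi$. In particular it vanishes unless $\pi$ is $\psi_G$-generic.
\item[(R2)] Let $\pi$ be $\psi_G$-generic and $\tau$ as in Section 6. For data unramified outside $S$,
\[
\int_{[G']}\cF_{\vi,\theta}\,E(f_s)=\frac{L^S(s+\frac12,\Pi\times\tau)}{L^S(2s+1,\tau,\As^+)}\,Z_S(s,\cW_{\vi,S},\theta_S,\cW_{f,S}),
\]
where $Z_S$ is the product of the local zeta integrals at $S$.
\item[(R3)] At any place and any point $s_0$, some finite sum of local zeta integrals is holomorphic and non-zero.
\end{itemize}
The unfolding is a Fourier expansion of $\vi$, so it does not require $\tau$ to be cuspidal.

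\begin{lem}\label{pole}
Let $\pi$ be $\psi_G$-generic, and let $\tau$ be an orthogonal sum of degree $a$ with $t$ summands. Then $Z_S$ is holomorphic at $s=\frac12$, and
\begin{equation}\label{pair}
\int_{[G']}\cF_{\vi,\theta}\,\cE(f)=\frac{\lim_{s\to1}(s-1)^tL^S(s,\Pi\times\tau)}{L^S(2,\tau,\As^+)}\,Z_S(\tfrac12,\cW_{\vi,S},\theta_S,\cW_{f,S}).
\end{equation}
This pairing is non-zero for some data if and only if $\tau^\vee$ is a summand of $\Pi$.
\end{lem}

\begin{proof}
Choose a split prime $\mathfrak p$ not above $S$. Choose a finite order Hecke character $\xi$ of $E$ which is trivial at $S$, ramified at $\mathfrak p$ and unramified at $\bar{\mathfrak p}$. Then $(\tau_i\xi)^*\not\simeq\tau_j\xi$ for all $i,j$. So the Eisenstein series of $\tau\xi$ is holomorphic at $\frac12$.

Apply (R2) to $\tau\xi$, adding to $S$ the places where $\xi$ ramifies, and use (R3) at the added places. The local integrals at $S$ are unchanged. Rankin--Selberg $L$-functions do not vanish at $1$ \cite{Sh}, so $Z_S$ is holomorphic at $\frac12$.

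Now \eqref{pair} follows from (R2). The order of the pole of $L^S(s,\Pi\times\tau)$ at $1$ is the number of $i$ such that $\tau_i^\vee$ occurs in $\Pi$. With (R3), this gives the last assertion.
\end{proof}

\begin{lem}\label{BZ}
Let $v\notin S$ be split. Let $\pi_v$ and $\sigma_v$ be irreducible unramified unitary representations of $GL_N(F_v)$ and $GL_{2a}(F_v)$. Suppose that $\pi_v$ is generic, that $\sigma_v$ has parameter $b\otimes S_2$, and that
\[
\Hom_{R_v\rtimes G'_v}(\pi_v\otimes\nu_v\otimes\sigma_v,\CC)\ne0 .
\]
Then $b$ lies in a finite set depending only on $\pi_v$ and $\nu_v$. Moreover $q^{-1/2}<|\beta|<q^{1/2}$ for all $\beta\in b$.
\end{lem}

\begin{proof}
Bessel and Fourier--Jacobi models of general linear groups reduce to corank one (\cite[\S\S15--16]{GGP}, \cite[\S5]{Ch}). Precisely, $\Hom_{GL_N}(\Sigma,\pi_v^\vee)\ne0$ for a representation $\Sigma=\kappa\sigma_v\times\rho$ of $GL_{N+1}$. Here $\rho$ is induced from supercuspidal representations, and the character $\kappa$ depends only on the model.

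By the Bernstein--Zelevinsky filtration \cite[\S3.5]{BZ}, the cuspidal support of $\pi_v^\vee$ contains that of an irreducible subquotient of $|\cdot|^{1/2}\Sigma^{(k)}$, for some $k\ge1$. Regard the elements of $b$ as unramified characters. Then $\sigma_v$ is a subquotient of the product of the characters $\beta\circ\det$ of $GL_2$. The non-zero derivatives of $\beta\circ\det$ are itself and $\beta|\cdot|^{-1/2}$. By the Leibniz rule, $\kappa b$ is contained in the Satake parameter of $\pi_v^\vee$. This proves finiteness.

The Satake eigenvalues of $\pi_v^\vee$ have absolute value strictly between $q^{-1/2}$ and $q^{1/2}$. By unitarity, $b$ is stable under $\beta\mapsto\bar\beta^{-1}$. So the bounds hold for both $\kappa\beta$ and $\kappa\bar\beta^{-1}$, and hence for $\beta$.
\end{proof}

For an orthogonal sum $\tau$, let $\cP_\tau(\vi,\theta)$ be the integral over $[H]$ of the projection of $\cF_{\vi,\theta}$ to the closure of $\cE(\tau^\vee)$. This space is the complex conjugate of that of $\cE(\tau)$. The integral converges by Lemma \ref{L2}. By Proposition \ref{res}(1),
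\begin{equation}\label{Ptau}
\int_{[G']}\cF_{\vi,\theta}\,u_\tau(\Phi)=\int_{X(\A)}\Phi(g)\,\cP_\tau(g\vi,g\theta)\,dg .
\end{equation}

\begin{prop}\label{exp}
If $\pi$ is not $\psi_G$-generic, then $\cP=0$. Otherwise $\cP=\sum_\tau\cP_\tau$, where $\tau^\vee$ runs over the summands of $\Pi$ of degree $a$, and these $\cP_\tau$ are linearly independent.
\end{prop}

\begin{proof}
We have
\begin{equation}\label{unf}
\int_{X(\A)}\Phi(g)\,\cP(g\vi,g\theta)\,dg=\int_{[G']}\cF_{\vi,\theta}\,\Theta_\Phi .
\end{equation}
If $\pi$ is not $\psi_G$-generic, then by (R1) the function $\cF_{\vi,\theta}$ has no component of Siegel type. So \eqref{unf} vanishes by Lemma \ref{siegel}, and $\cP=0$.

Let $\pi$ be $\psi_G$-generic, and expand \eqref{unf} by the Langlands decomposition. Consider a representation $\sigma$ unitarily induced from a discrete representation of a Levi subgroup. It contributes only if its Eisenstein series pair non-trivially with $\cF_{\vi,\theta}$. By Corollary \ref{shape}, we may also assume that its parameters are divisible. Fix a split $v\notin S$. Then $\sigma_v$ is irreducible and Lemma \ref{BZ} applies. So $\sigma_v$ lies in a finite set, and the continuous spectrum does not contribute.

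Let $\sigma$ be discrete, with base change $\boxplus_i\rho_i\boxtimes S_{d_i}$. By Lemma \ref{BZ}, its Satake eigenvalues at $v$ have absolute value less than $q$. Each $\rho_i$ has an eigenvalue of absolute value at least $1$, so $d_i\le2$. Lemma \ref{div} then excludes $d_i=1$. By (B), the base change is $\tau\boxtimes S_2$ for an orthogonal sum $\tau$.

Therefore \eqref{unf} is the sum of the terms \eqref{Ptau}. By Proposition \ref{res}(1), the irreducibility of $\cE(\tau)$ and Lemma \ref{pole}, we have $\cP_\tau\neq0$ exactly when $\tau^\vee$ is a summand of $\Pi$. For distinct $\tau$, the functions $g\mapsto\cP_\tau(g\vi,g\theta)$ have distinct Hecke eigenvalues. This gives the linear independence.
\end{proof}

\section{\textbf{Proof of the Main Theorem}}

\begin{proof}[Proof of (1) and (2)]
Part (1) follows at once from Proposition \ref{exp}.

For (2), write $\Pi=\Pi_1\boxplus\Pi_2$ and put $\tau=\Pi_1^\vee$. Write $L^*$ for the leading Laurent coefficient of a partial $L$-function at $s=1$. Let $\Phi$ be $K$-finite and basic outside $S$. By Proposition \ref{res}, $A_S(\Phi_S)$ lies in the image of $M_S(\frac12)$. Choose a preimage $B_S(\Phi_S)$, which is an $S$-local choice. By \eqref{GK}, we have $u_\tau(\Phi)=\cE(f)$ for the section $f$ with
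\[
\cW_{f,S}=\frac{2^t\,L^S(2,\tau,\As^+)}{L^*(1,\tau,\As^+)\,L^S(1,\tau,\As^-)}\,B_S(\Phi_S).
\]
By \eqref{asai},
\[
L^*(1,\Pi\times\tau)=L^*(1,\tau,\As^+)\,L^S(1,\tau,\As^-)\,L^S(1,\Pi_1^\vee\times\Pi_2).
\]
Inserting these two formulas in \eqref{pair} and \eqref{Ptau}, we find
\[
\int_{X(F_S)}\Phi_S(g)\,\cP_\tau(g\vi,g\theta)\,dg
=2^t\,L^S(1,\Pi_1^\vee\times\Pi_2)\,Z_S(\tfrac12,\cW_{\vi,S},\theta_S,B_S(\Phi_S)).
\]
The $L$-value is finite and non-zero. As $\Phi_S$ varies, the left side determines the continuous function $g\mapsto\cP_\tau(g\vi,g\theta)$, and hence its value at $1$. So $\lambda_{\Pi_1}=\cP_\tau/L^S(1,\Pi_1^\vee\times\Pi_2)$ is $S$-local. Proposition \ref{exp} completes the proof.
\end{proof}

\begin{proof}[Proof of (3)]
We use the notation of Section \ref{sloc}, with $W^-=W$ and $n=a$. Let $\vi\in\pi$ have non-zero period. By \eqref{fact}, the theta series $\Theta_\Phi$ on $[G^+]$ restricts to the theta series of $H\bs G$. Put
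\[
\ell(\Phi)=\int_{[G]}\Theta_\Phi\,\bar\vi=\int_{X(\A)}\Phi(g)\int_{[H]}\overline{\vi(hg)}\,dh\,dg .
\]
Choose $\Phi'$, basic outside $S$, with $\ell(\Phi')\ne0$. Let $f\in C_c^\infty(G^+(\A))$ be the unit of the spherical Hecke algebra outside $S$ and a good enough approximate identity at $S$. Then $\Phi=f*\Phi'$ is basic outside $S$, and $\ell(\Phi)\neq0$.

Let $I$ be the set of pairs $(\mathfrak p,k)$ with $\mathfrak p$ not above $S$ and $k\in\ZZ$. A unitary representation unramified outside $S$ defines a point of
\[
\Omega=\{x\in\CC^I: x_{\mathfrak p,-k}=\overline{x_{\mathfrak p,k}}\},
\]
whose coordinates are the power sums of its Satake eigenvalues. Let $Y^\pm\subset\Omega$ be the set of points defined by those representations in the Langlands decomposition of $L^2([G^\pm])$ for which every $c_{\mathfrak p}$ is divisible. Each $Y^\pm$ is a countable union of compact sets. We construct compactly supported complex measures $m^\pm$, carried by $Y^\pm$, such that
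\begin{equation}\label{meas}
\ell(p(z^\pm)\Phi)=\int_\Omega p\,dm^\pm\qquad\text{for every polynomial }p .
\end{equation}

By \eqref{growth} and the rapid decay of $\vi$, the functional $u\mapsto\int_{[G]}(f*u)\bar\vi$ is bounded on $L^2([G^+])$. Let $u^+$ represent it. Then
\[
\ell(p(z^+)\Phi)=\langle p(z^+)\Theta_{\Phi'},u^+\rangle .
\]
We let $m^+$ be the spectral measure of the pair $(\Theta_{\Phi'},u^+)$. It exists by Lemma \ref{L2}, and it is carried by $Y^+$ by Corollary \ref{shape}.

For $g\in G(\A)$, let $\Phi_g$ and $\vi_g$ be the restrictions of $\Phi(\cdot\,g)$ and $\vi(\cdot\,g)$ to $G^-(\A)$. Integration in stages gives
\[
\ell(p(z^-)\Phi)=\int_{G^-(\A)\bs G(\A)}\langle p(z^-)\Theta_{\Phi_g},\vi_g\rangle_{L^2([G^-])}\,dg .
\]
Here $g$ may be restricted to a compact set of elements that are integral outside $S$. For such $g$, the function $\Phi_g$ is basic outside $S$, and the norms of $\Theta_{\Phi_g}$ and $\vi_g$ are bounded. We let $m^-$ be the integral over $g$ of the spectral measures of the pairs $(\Theta_{\Phi_g},\vi_g)$. It is carried by $Y^-$ for the same reason as before.

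Let $x(\pi)\in\Omega$ be the point defined by $\pi$. Then $\ell\circ z_{\mathfrak p,k}=x(\pi)_{\mathfrak p,k}\,\ell$. Define an involution $\iota$ of $\Omega$ by
\[
\iota(x)_{\mathfrak p,k}=(q^{k/2}+q^{-k/2})\,x(\pi)_{\mathfrak p,k}-x_{\mathfrak p,k}.
\]
The operators $z_{\mathfrak p,k}$ and $z^-_{\mathfrak p,k}$ all commute. So Proposition \ref{loc} and \eqref{meas} give $\int p\,dm^+=\int p\circ\iota\,dm^-$ for every polynomial $p$. On $\Omega$ the polynomials are closed under complex conjugation. By the Stone--Weierstrass theorem,
\[
m^+=\iota_*m^- .
\]
This measure has total mass $\ell(\Phi)\neq0$, and it is carried by both $Y^+$ and $\iota(Y^-)$. Hence these two sets meet.

By (B), there are thus isobaric representations $\Sigma^+$ and $\Sigma^-$ of Arthur type, of degrees $2a+2$ and $2a$, whose parameters are divisible and satisfy
\[
c_{\mathfrak p}(\pi)\otimes S_2=c_{\mathfrak p}(\Sigma^+)+c_{\mathfrak p}(\Sigma^-)
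\]
for almost all $\mathfrak p$. By Lemma \ref{div}, $c_{\mathfrak p}(\Sigma^\pm)=c_{\mathfrak p}(T^\pm)\otimes S_2$ for isobaric representations $T^+$ and $T^-$ of degrees $a+1$ and $a$. Cancelling $S_2$, we obtain $BC(\pi)=T^-\boxplus T^+$.
\end{proof}

\end{document}
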